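\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\rd}{\mathbb{R}^d}
\newcommand{\rdd}{\mathbb{R}^{2d}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\wpr}{WF^{p,r}_G}

\begin{document}

\title[Propagation of the Gabor wave front set: a short proof]{A Short Proof of the Propagation of the Gabor Wave Front Set for Schr\"odinger Equations with Non-smooth Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35A18, 35A21, 35Q41, 42B35, 47D08}
\keywords{Schr\"odinger propagator, Gabor matrix, modulation spaces, wave front set}

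\begin{abstract}
Cordero, Nicola and Rodino studied Schr\"odinger propagators with a real Hamiltonian of degree two and a bounded non-smooth pseudodifferential potential. They proved that the Gabor matrix is concentrated along the classical flow, that weighted modulation spaces are preserved, and that Gabor wave front sets are transported by the flow. We obtain these results, for the full range of parameters, from one scalar differential inequality for an average of the modulus of the short-time Fourier transform. No Fourier integral operator, parametrix or perturbation series is used.
\end{abstract}
\maketitle

\section{Introduction}

In \cite{CNR} Cordero, Nicola and Rodino applied the time-frequency calculus of Fourier integral operators (FIOs) of \cite{Wiener} to Schr\"odinger equations whose potential need not be differentiable, and determined how phase-space singularities propagate. This note gives a direct proof of their main results. The argument is global in time from the start, and it treats the Hamiltonian and the potential together.

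The problem under study is
\begin{equation}\label{cauchy}
i\partial_t u+Hu=0,\quad u(0)=u_0,\qquad H=a(x,D)+\sigma(x,D),
\end{equation}
where $x\in\rd$ and $b(x,D)f(x)=\int e^{2\pi i x\cdot\xi}b(x,\xi)\hat f(\xi)\,d\xi$. We always assume that
\begin{equation}\label{hyp}
a\in C^\infty(\rdd)\ \text{is real},\qquad \partial^\alpha a\in L^\infty(\rdd)\quad\text{for }|\alpha|\geq2 .
\end{equation}
The Hamiltonians of \cite{CNR} are those for which, in addition,
\begin{equation}\label{hom}
a=a_2\ \text{outside a ball},\qquad a_2(\lambda z)=\lambda^2a_2(z)\quad\text{for }\lambda>0,\ z\in\rdd.
\end{equation}
We need \eqref{hom} only when conic sets are involved. Let $\chi_t$ be the flow of
\begin{equation}\label{ham}
2\pi\dot x=-\nabla_\xi a(x,\xi),\qquad 2\pi\dot\xi=\nabla_xa(x,\xi).
\end{equation}

Fix any $g\in\cS(\rd)$ with $\|g\|_2=1$. The wave packet at $z=(x,\xi)$ and the short-time Fourier transform (STFT) of $f\in\cS'(\rd)$ are
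\[
g_z(x')=e^{2\pi i\xi\cdot x'}g(x'-x),\qquad V_gf(z)=\la f,g_z\ra .
\]
The potential may be complex, and its regularity is measured by the STFT in $2d$ variables, with a window $0\ne\psi\in\cS(\rdd)$.

\begin{definition}
A symbol $\sigma\in\cS'(\rdd)$ is in $S^s_w$ if $|V_\psi\sigma(z,\zeta)|\leq C\la\zeta\ra^{-s}$ for some $C$ and all $z,\zeta\in\rdd$.
\end{definition}

The first result concerns the Gabor matrix $k(t,w,z)=\la e^{itH}g_w,g_z\ra$ of the propagator of \eqref{cauchy}.

\begin{theorem}[\cite{CNR}]\label{T1}
Let $\sigma\in S^s_w$ with $s>2d$. There is $C>0$ such that
\begin{equation}\label{matrix}
|k(t,w,z)|\leq Ce^{C|t|}\la z-\chi_t(w)\ra^{-s},\qquad t\in\R,\quad w,z\in\rdd.
\end{equation}
\end{theorem}

Put $v_r(z)=\la z\ra^r$. For $1\le p\le\infty$ and $r\in\R$, Feichtinger's modulation space $M^p_r$ consists of the $f\in\cS'(\rd)$ with $\|f\|_{M^p_r}=\|v_rV_gf\|_{L^p}<\infty$. Localizing this condition to cones gives the following variant, due to \cite{CNR}, of H\"ormander's global wave front set \cite{Hor}; see \cite{RT} for a survey.

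\begin{definition}
Let $r>0$ and $f\in M^p_{-r}$. The set $\wpr(f)$ is the complement in $\rdd\setminus\{0\}$ of the union of all open cones $\Gamma$ such that $v_rV_gf\in L^p(\Gamma)$.
\end{definition}

Under \eqref{hom}, $\chi_t$ agrees outside a ball with a map that is homogeneous of degree $1$, and it acts on conic sets through that map. The main theorem of \cite{CNR} is the following.

\begin{theorem}[\cite{CNR}]\label{T2}
Let $\sigma\in S^s_w$ with $s>2d$, $1\leq p\leq\infty$ and $t\in\R$.

{\rm(i)} If $|r|<s-2d$, then $e^{itH}$ is bounded on $M^p_r$.

{\rm(ii)} If \eqref{hom} holds, $0<2r<s-2d$ and $u_0\in M^p_{-r}$, then
\[
\wpr(e^{itH}u_0)=\chi_t\big(\wpr(u_0)\big).
\]
\end{theorem}

Our proof replaces $|V_gf|$ by its average
\[
\cE f(z)=\int_{\rdd}\la z-w\ra^{-s}\,|V_gf(w)|\,dw ,
\]
which we call the \emph{envelope} of $f$. We show that along every classical trajectory the number $E(t)=\cE u(t)(\chi_t(z))$ satisfies $|E'|\leq\kappa E$. This leads to a two-sided pointwise estimate.

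\begin{theorem}\label{T3}
Let $\sigma\in S^s_w$ with $s>2d$. The problem \eqref{cauchy} defines a strongly continuous group $e^{itH}$ on $L^2$, which extends by continuity to $M^1_{-s}$. There is $\kappa>0$ such that, for all $u_0\in M^1_{-s}$, $t\in\R$ and $z\in\rdd$, the function $u(t)=e^{itH}u_0$ satisfies
\begin{equation}\label{main}
e^{-\kappa|t|}\,\cE u_0(z)\leq\cE u(t)(\chi_t(z))\leq e^{\kappa|t|}\,\cE u_0(z).
\end{equation}
\end{theorem}

Theorem \ref{T1} is the case $u_0=g_w$. Theorem \ref{T2} follows because, in the stated ranges of $r$, both $M^p_r$ and $\wpr$ can be defined with $\cE f$ in place of $V_gf$. The existence of the group also comes from \eqref{main}, used as an a priori estimate.

We now compare this with earlier work. In \cite{CNR}, Theorem \ref{T1} takes four steps: a short-time FIO parametrix for $\sigma=0$, from \cite{Helffer}; the description of FIOs by Gabor matrices, from \cite{Wiener}; composition, to reach all times; and a Dyson--Phillips series, to add $\sigma$. The first three steps are carried out under \eqref{hyp} alone in \cite{CNR2}.

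For smooth symbols there is a shorter method, due to Tataru \cite{Tataru}, see also \cite{KT}. One linearizes $a$ at the centre of each wave packet and obtains a transport equation for $V_gu$ with a nonlocal remainder. Marzuola, Metcalfe and Tataru \cite{MMT} solve that equation by iteration, under a smallness condition, in $L^\infty$ with a growing weight that moves with the flow. Kato, Kobayashi and Ito \cite{KKI} combine a similar equation with Gronwall's lemma to bound unweighted $M^p$ norms for $-\frac12\Delta+V$, with $V$ smooth. In \cite{rough} the linearization yields a parametrix, and then well-posedness in weighted modulation spaces for rough Hamiltonians. A parametrix and a Volterra equation are also used in the recent magnetic extension \cite{FW}. These papers allow time-dependent symbols, which we do not consider. The shortest proof of Theorem \ref{T1} that we can assemble from the literature applies \cite{Tataru} or \cite{MMT} for $\sigma=0$, and then sums the Dyson--Phillips series.

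We borrow the linearization from these works: Lemma \ref{lin} and the first step of Proposition \ref{apriori} are versions of their computation. The simplification lies in the quantity that is estimated. The number $E(t)$ is an $L^1$ norm with a \emph{decaying} moving weight, dual to the norm in \cite[Proposition 3.1]{MMT}, which is the closest precedent. It is therefore finite in advance for every $L^2$ solution, and no equation has to be solved in phase space. Moreover the nonlocal remainder, potential included, is bounded by the envelope itself, so the inequality closes on a single trajectory. This removes the iteration, the subdivision of time and the perturbation series. Up to constants, \eqref{main} could be deduced from \eqref{matrix}; our point is that it is easier to prove first. We use no result of \cite{CNR}, and quote only basic facts on the STFT and on ordinary differential equations, together with the Lumer--Phillips theorem.

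Section 2 contains the preliminaries. The differential inequality is proved in Section 3. Section 4 deduces Theorems \ref{T3}, \ref{T1} and \ref{T2}(i). Section 5 proves Theorem \ref{T2}(ii) and ends with some complements and an example.

\medskip
\textbf{Notation.} The bracket $\la f,h\ra$ is the $L^2$ product, antilinear in $h$, or its extension to distributions. We set $\hat f(\xi)=\int e^{-2\pi ix\cdot\xi}f(x)\,dx$, $D=(2\pi i)^{-1}\nabla$ and $\la z\ra=(1+|z|^2)^{1/2}$. The formal adjoint of a continuous operator $P:\cS\to\cS'$ is $P^*:\cS\to\cS'$. Open cones are subsets of $\rdd\setminus\{0\}$. The constants implied by $\lesssim$ and $\asymp$ never depend on the phase-space variables or on the function being estimated. They depend on $t$ only where $t$ has been fixed. From now on $s>2d$ and $\sigma\in S^s_w$.

\section{Preliminaries}

\subsection{The short-time Fourier transform}
We take the following facts from \cite[Chapters 3 and 11]{book}. If $h\in\cS(\rd)$, then $V_gh\in\cS(\rdd)$ and
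\begin{equation}\label{parseval}
\la f,h\ra=\int_{\rdd}V_gf(w)\,\overline{V_gh(w)}\,dw,\qquad f\in\cS'(\rd).
\end{equation}
The spaces $M^p_r$ are complete, $\cS$ is dense in them for $p<\infty$, and $M^2_0=L^2$.

Since $|\la g_w,h_z\ra|=|V_hg(z-w)|$, formula \eqref{parseval} gives
\begin{equation}\label{window}
|V_hf|\leq|V_hg|*|V_gf| .
\end{equation}
We shall also use
\begin{equation}\label{weights}
v_r(z)\lesssim v_{|r|}(z-w)\,v_r(w),\qquad v_{-s}*v_{-s}\lesssim v_{-s}.
\end{equation}
The first is Peetre's inequality. The second holds because $v_{-s}\in L^1$ and one of $|w|$, $|z-w|$ is at least $|z|/2$. By \eqref{window} in $2d$ variables and Peetre's inequality, $S^s_w$ does not depend on $\psi$.

\subsection{Modulation spaces and envelopes}
Note that $\cE f=v_{-s}*|V_gf|$. In particular $\cE f(0)=\|f\|_{M^1_{-s}}$ and $\|\cE f\|_\infty\lesssim\|f\|_2$.

\begin{lemma}\label{env}
Let $f\in\cS'(\rd)$.

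{\rm(i)} $|V_gf|\lesssim\cE f$, \ $v_{-s}*\cE f\lesssim\cE f$, \ and \ $\cE g_w(z)\lesssim\la z-w\ra^{-s}$.

{\rm(ii)} $\cE f(z)\lesssim\la z-z'\ra^s\,\cE f(z')$. Hence, for each $z$, the map $f\mapsto\cE f(z)$ is an equivalent norm on $M^1_{-s}$.

{\rm(iii)} If $|r|<s-2d$, then $M^p_r\hookrightarrow M^1_{-s}$ and $\|v_r\cE f\|_{L^p}\asymp\|f\|_{M^p_r}$.
\end{lemma}

\begin{proof}
Items (i) and (ii) follow from \eqref{window}, \eqref{weights} and $|V_gg|\lesssim v_{-s}$. The embedding in (iii) is H\"older's inequality, since $s+r>2d$. The equivalence follows from (i) and from Young's inequality applied to $v_r\cE f\lesssim v_{|r|-s}*(v_r|V_gf|)$.
\end{proof}

\subsection{Canonical transformations}\label{flow}
The vector field in \eqref{ham} is divergence free and has a global Lipschitz constant $\Lambda$. So $\chi_t$ is defined for all $t$, preserves Lebesgue measure, and satisfies $|\partial_t(\chi_t(z)-\chi_t(w))|\leq\Lambda|\chi_t(z)-\chi_t(w)|$. Consequently $\chi_t$ and its inverse $\chi_{-t}$ have Lipschitz constant at most $e^{\Lambda|t|}$, and $\la\chi_t(z)\ra\asymp\la z\ra$ for fixed $t$. Since $|z|\,|\nabla v_{-s}(z)|\le s\,v_{-s}(z)$, we also have
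\begin{equation}\label{moving}
\big|\partial_t\la\chi_t(z)-\chi_t(w)\ra^{-s}\big|\leq s\Lambda\,\la\chi_t(z)-\chi_t(w)\ra^{-s}.
\end{equation}

Under \eqref{hom}, the Hamiltonian field of $a_2$ is homogeneous of degree $1$ and smooth away from the origin, hence globally Lipschitz. Its flow $\tilde\chi_t$ is bi-Lipschitz, preserves measure, fixes $0$ and commutes with positive dilations. During a bounded time interval, trajectories that start far enough out remain in the region where $a=a_2$. Thus $\chi_t=\tilde\chi_t$ outside a ball depending on $t$. This $\tilde\chi_t$ is the map that acts on conic sets in Theorem \ref{T2}(ii).

\subsection{The Gabor matrix of $H$}
For $q\in\rdd$ let $\ell_q(z)=a(q)+\nabla a(q)\cdot(z-q)$ and $L_q=\ell_q(x,D)$. The operator $L_q$ is a real combination of $1$, $x_j$ and $D_j$, so $L_q^*=L_q$.

\begin{lemma}\label{lin}
For $P=H$ and for $P=H^*$,
\begin{equation}\label{rem}
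|\la(P-L_q)g_w,g_z\ra|\lesssim\la z-w\ra^{-s},\qquad w,z\in\rdd,\quad q\in\{w,z\}.
\end{equation}
Moreover $H-H^*$ is bounded on $L^2$, and $H$ and $H^*$ map $\cS$ into $L^2$.
\end{lemma}

\begin{proof}
We start from the Kohn--Nirenberg form of Gr\"ochenig's identity \cite[Lemma 3.1]{Gro}. By definition, $\la b(x,D)f,h\ra=\la b,R(h,f)\ra$ for $b\in\cS'(\rdd)$, where $R(h,f)(x,\xi)=e^{-2\pi ix\cdot\xi}h(x)\overline{\hat f(\xi)}$. Let $\Psi=R(g,g)\in\cS(\rdd)$. For $z=(x,\xi)$ and $w=(y,\eta)$, substitution shows that $R(g_z,g_w)$ is, up to a unimodular constant, $\Psi$ translated by $m=(x,\eta)$ and modulated by $\zeta=(\xi-\eta,y-x)$. Hence
\begin{equation}\label{ident}
|\la b(x,D)g_w,g_z\ra|=|V_\Psi b(m,\zeta)|,\qquad|\zeta|=|z-w|.
\end{equation}
For $b=\sigma$ this is $O(\la\zeta\ra^{-s})$ by hypothesis. For $b=a-\ell_q$ we have $|m-q|\leq|\zeta|$, so Taylor's formula and \eqref{hyp} give $|\partial^\alpha b(m+\cdot)|\leq C_\alpha\la\zeta\ra^2v_2$ for every $\alpha$. Each derivative of $b(m+\cdot)\overline\Psi$ therefore has $L^1$ norm $O(\la\zeta\ra^2)$. The Fourier transform of this function at $\zeta$, whose modulus is $|V_\Psi b(m,\zeta)|$, is then $O(\la\zeta\ra^{2-N})$ for every $N$. This proves \eqref{rem} for $H$. Exchanging $z$ and $w$ proves it for $H^*$.

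If an operator $B$ satisfies $|\la Bg_w,g_z\ra|\lesssim\la z-w\ra^{-s}$, then \eqref{parseval} gives $|V_g(Bf)(z)|=|\la B^*g_z,f\ra|\lesssim\cE f(z)$ for $f\in\cS$. So $B$ is bounded on $L^2$, by Lemma \ref{env}(iii). This applies to $\sigma(x,D)$ and, subtracting the two cases of \eqref{rem}, to $H-H^*$. Finally, $a(x,D)$ maps $\cS$ into $\cS$, by integration by parts in $\xi$.
\end{proof}

\section{Schr\"odinger equations: the a priori estimate}

We call $u\in C(\R;L^2)$ a \emph{weak solution} for $H$ if
\begin{equation}\label{weak}
\frac{d}{dt}\la u(t),h\ra=i\la u(t),H^*h\ra\qquad\text{for all }h\in\cS(\rd).
\end{equation}
Weak solutions for $H^*$ are defined by writing $H$ on the right-hand side.

\begin{proposition}\label{apriori}
There is $\kappa>0$ such that every weak solution for $H$ or for $H^*$ satisfies \eqref{main}, with $u_0=u(0)$.
\end{proposition}

\begin{proof}
Lemma \ref{lin} is symmetric in $H$ and $H^*$, so it is enough to consider $H$. Write $w_t=\chi_t(w)=(y_t,\eta_t)$ and $z_t=\chi_t(z)$.

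\emph{Step 1: one wave packet.} Differentiating $g_{w_t}$ in $L^2$ and using \eqref{ham}, we get
\[
\partial_tg_{w_t}=2\pi i\big(\dot\eta_t\cdot x-\dot y_t\cdot(D-\eta_t)\big)g_{w_t}=i\big(L_{w_t}+\theta(t)\big)g_{w_t},
\]
where $\theta(t)=y_t\cdot\nabla_xa(w_t)-a(w_t)$ is real. Thus $\varphi^w_t=e^{-i\int_0^t\theta}g_{w_t}$ solves $\partial_t\varphi^w_t=iL_{w_t}\varphi^w_t$. By \eqref{weak} and the continuity of $u$, the product rule applies and gives
\[
\frac d{dt}\la u(t),\varphi^w_t\ra=i\la u(t),(H^*-L_{w_t})\varphi^w_t\ra .
\]
Expand the right-hand side by \eqref{parseval} and apply \eqref{rem}. The result is
\begin{equation}\label{packet}
\Big|\frac d{dt}\la u(t),\varphi^w_t\ra\Big|\lesssim\cE u(t)(w_t).
\end{equation}

\emph{Step 2: averaging over the packets.} Fix $z$ and put
\[
E(t)=\cE u(t)(z_t),\qquad F(t,w)=\la z_t-w_t\ra^{-s}\,\la u(t),\varphi^w_t\ra .
\]
We have $|\la u(t),\varphi^w_t\ra|=|V_gu(t)(w_t)|$, and $w\mapsto w_t$ preserves measure, so $E(t)=\int|F(t,w)|\,dw$. By \eqref{moving}, \eqref{packet} and $|V_gu|\lesssim\cE u$,
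\[
|\partial_tF(t,w)|\lesssim\la z_t-w_t\ra^{-s}\,\cE u(t)(w_t).
\]
The same change of variables and Lemma \ref{env}(i) now give
\[
\int_{\rdd}|\partial_tF(t,w)|\,dw\leq C\big(v_{-s}*\cE u(t)\big)(z_t)\leq\kappa E(t),
\]
with $\kappa$ independent of $u$, $t$ and $z$. Both $E$ and $\partial_tF$ are $O(\|u(t)\|_2)$, hence locally bounded in $t$. Integrating in time and using Tonelli's theorem,
\[
|E(t)-E(t')|\leq\kappa\int_{t'}^tE(\tau)\,d\tau,\qquad t'<t .
\]
So $E$ is locally Lipschitz and $|E'|\leq\kappa E$ almost everywhere. Therefore $e^{-\kappa t}E(t)$ is nonincreasing and $e^{\kappa t}E(t)$ is nondecreasing, which proves \eqref{main}.
\end{proof}

\section{The propagator on modulation spaces}

By a classical duality argument, an a priori estimate for the adjoint equation yields existence. We use the Lumer--Phillips theorem, applied to both time directions \cite[II.3.15 and II.3.11]{EN}, in the following form. \emph{Let $G$ be a densely defined operator on a Hilbert space, with $|\operatorname{Re}\la Gh,h\ra|\leq c\|h\|^2$ on its domain. If $\lambda+G$ and $\lambda-G$ have dense range for some $\lambda>c$, then the closure of $G$ generates a strongly continuous group.}

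\begin{proof}[Proof of Theorem \ref{T3}]
Take $G=iH$ with domain $\cS$. By Lemma \ref{lin} we may take $c=\frac12\|H-H^*\|$. Let $\lambda>\max\{c,\kappa\}$, and let $f\in L^2$ be orthogonal to $(\lambda\pm iH)\cS$. Then $i\la f,Hh\ra=\pm\lambda\la f,h\ra$ for $h\in\cS$, so $e^{\pm\lambda t}f$ is a weak solution for $H^*$. Proposition \ref{apriori} gives
\[
e^{\pm\lambda t}\|\cE f\|_\infty\leq e^{\kappa|t|}\|\cE f\|_\infty<\infty\qquad\text{for all }t\in\R,
\]
which forces $f=0$. Hence the closure of $iH$ generates a group $e^{itH}$ on $L^2$.

Its orbits satisfy \eqref{weak}: this is clear for $u_0\in\cS$, and it extends to $u_0\in L^2$ after integration in $t$. They therefore satisfy \eqref{main}. That estimate also shows that weak solutions are unique, so $e^{itH}$ is the propagator considered in \cite{CNR}.

Finally, for fixed $t$ and $z$, both $f\mapsto\cE f(z)$ and $f\mapsto\cE f(\chi_t(z))$ are equivalent norms on $M^1_{-s}$, in which $L^2$ is dense. By \eqref{main}, $e^{itH}$ extends boundedly to $M^1_{-s}$, and \eqref{main} passes to the limit.
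\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Lemma \ref{env}(i) and \eqref{main},
\[
|k(t,w,z)|\lesssim\cE(e^{itH}g_w)(z)\leq e^{\kappa|t|}\,\cE g_w(\chi_{-t}(z))\lesssim e^{\kappa|t|}\la\chi_{-t}(z)-w\ra^{-s}.
\]
It remains to use $\la z-\chi_t(w)\ra\leq e^{\Lambda|t|}\la\chi_{-t}(z)-w\ra$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}\,{\rm(i)}]
Fix $t$ and let $u_0\in M^p_r\subset M^1_{-s}$. The map $\chi_t$ preserves measure and $v_r\circ\chi_t\asymp v_r$. So Lemma \ref{env}(iii) and \eqref{main} give
\[
\|u(t)\|_{M^p_r}\asymp\big\|\big(v_r\,\cE u(t)\big)\circ\chi_t\big\|_{L^p}\asymp\|v_r\,\cE u_0\|_{L^p}\asymp\|u_0\|_{M^p_r}.\qedhere
\]
\end{proof}

\begin{remark}
In \cite{CNR} the propagator acts on $M^p_r$ through the formula $V_gu(t)(z)=\int k(t,w,z)V_gu_0(w)\,dw$. Our extension is the same, also for $p=\infty$. Indeed, the formula holds on $\cS$ by \eqref{parseval}, and both sides are continuous on $M^1_{-s}$ by Theorems \ref{T3} and \ref{T1}.
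\end{remark}

\section{Propagation of singularities}

It remains to express the wave front set through the envelope. The next lemma is the cone splitting of \cite[Section 5]{CNR}, with no evolution involved.

\begin{lemma}\label{cone}
Let $0<2r<s-2d$, $f\in M^p_{-r}$ and $z_0\neq0$. Then $z_0\notin\wpr(f)$ if and only if $v_r\,\cE f\in L^p(\Gamma')$ for some open cone $\Gamma'\ni z_0$.
\end{lemma}

\begin{proof}
The condition is sufficient because $|V_gf|\lesssim\cE f$. Conversely, suppose that $v_rV_gf\in L^p(\Gamma)$ for an open cone $\Gamma\ni z_0$. Let $\mu=v_r$ on $\Gamma$ and $\mu=v_{-r}$ elsewhere, so that $\mu V_gf\in L^p(\rdd)$. For small $\delta>0$ the open cone
\[
\Gamma'=\{z:\operatorname{dist}(z,\rdd\setminus\Gamma)>\delta|z|\}
\]
contains $z_0$. We have
\[
\la z\ra^r\lesssim\la z-w\ra^{2r}\mu(w),\qquad z\in\Gamma',\quad w\in\rdd .
\]
For $w\in\Gamma$ this follows from Peetre's inequality, and for $w\notin\Gamma$ from $|z|+|w|\lesssim|z-w|$. Hence $v_r\,\cE f\lesssim v_{2r-s}*(\mu|V_gf|)$ on $\Gamma'$. The right-hand side is in $L^p$, because $v_{2r-s}\in L^1$.
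\end{proof}

By \eqref{window}, $|V_hf|\lesssim\cE f$ for each $h\in\cS$. So the lemma also shows that $\wpr(f)$ does not depend on the window.

\begin{proof}[Proof of Theorem \ref{T2}\,{\rm(ii)}]
Fix $t$, and let $\tilde\chi_t$ be as in Subsection \ref{flow}. Since $\chi_t-\tilde\chi_t$ is bounded, \eqref{main} and Lemma \ref{env}(ii) give $\cE u(t)\circ\tilde\chi_t\asymp\cE u_0$. Hence, for every open cone $\Gamma$,
\[
\|v_r\,\cE u(t)\|_{L^p(\tilde\chi_t(\Gamma))}\asymp\|v_r\,\cE u_0\|_{L^p(\Gamma)} .
\]
The map $\tilde\chi_t$ permutes the open cones, and $u(t)\in M^p_{-r}$ by part (i). Lemma \ref{cone}, applied to $u_0$ and to $u(t)$, shows that $z_0\notin\wpr(u_0)$ if and only if $\tilde\chi_t(z_0)\notin\wpr(u(t))$.
\end{proof}

The proofs are now complete. The following remarks recover the variants of these theorems that appear in \cite{CNR}.

\begin{remark}[Lower order terms]
Sections 3--5 of \cite{CNR} allow a formally self-adjoint operator with a classical Shubin symbol $a\sim a_2+a_1+\cdots$, and use the flow of the principal symbol. In that case $\operatorname{Im}a$ has order $0$ and can be absorbed into $\sigma$, while $\operatorname{Re}a$ satisfies \eqref{hyp}. The Hamiltonian fields of $\operatorname{Re}a$ and $a_2$ are Lipschitz and differ by a bounded function. By Gronwall's lemma, so do their flows at any fixed time. Theorems \ref{T1} and \ref{T2} thus hold for the flow of $a_2$, by Peetre's inequality and the proof just given.
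\end{remark}

\begin{remark}[Factorization]
Fix $t$, let $A=a(x,D)$, and let $Q$ be $e^{-itA}e^{itH}$ or $e^{itH}e^{-itA}$. Two applications of \eqref{main} give $\cE(Qf)\lesssim\cE f$, whence $|\la Qg_w,g_z\ra|\lesssim\la z-w\ra^{-s}$. The map $(z,w)\mapsto(m,\zeta)$ in \eqref{ident} is bijective, so the Kohn--Nirenberg symbol of $Q$ belongs to $S^s_w$.
\end{remark}

\begin{remark}[Smooth potentials]
If $\sigma$ is bounded together with all its derivatives, then every $s$ is admissible. Any $u_0\in\cS'$ lies in $M^\infty_{-r}$ for all large $r$, and the cone $\Gamma'$ in the proof of Lemma \ref{cone} does not depend on $r$ or $s$. Taking $p=\infty$, we see that rapid decay of $V_gu_0$ on $\Gamma$ implies rapid decay of $V_gu(t)$ on $\tilde\chi_t(\Gamma')$. Together with the same statement for $-t$, this gives $WF_G(e^{itH}u_0)=\chi_t(WF_G(u_0))$ for the wave front set $WF_G$ defined by rapid decay on cones.
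\end{remark}

\textit{Example.} \textbf{A periodic potential.} The kernel $v_{-s}$ in the envelope cannot be replaced by a smaller power. Let $d=1$, $a=0$, $g(x)=2^{1/4}e^{-\pi x^2}$ and
\[
\sigma(x,\xi)=-i\sum_{n\in\mathbb Z}\la n\ra^{-s}e^{2\pi inx}.
\]
Then $|V_\psi\sigma(z,\zeta)|\leq\sum_n\la n\ra^{-s}|\hat\psi((n,0)-\zeta)|\lesssim\la\zeta\ra^{-s}$, so $\sigma\in S^s_w$. The propagator is multiplication by $e^{it\sigma}$. For $t>0$, expanding the exponential shows that its Fourier coefficients satisfy $c_n(t)\geq t\la n\ra^{-s}$. Therefore
\[
k\big(t,0,(0,n)\big)=\sum_{j\in\mathbb Z}c_j(t)\,e^{-\pi(n-j)^2/2}\geq t\la n\ra^{-s}.
\]
So the exponent in \eqref{matrix} is sharp. Since $|V_gg|$ is a Gaussian, the upper bound in \eqref{main} fails for $u_0=g$, with any constant, if the average is omitted or is taken with $v_{-s'}$, $s'>s$.

\end{document}
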